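\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\ann{\operatorname{Ann}}
\def\coca{\operatorname{coca}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\height{\operatorname{ht}}
\def\id{\operatorname{id}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\fid{\mathsf{FID}}
\def\iid{\mathsf{IID}}
\def\gor{\mathsf{Gor}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fe{\mathfrak{e}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\V{\mathrm{V}}
\def\D{\mathrm{D}}
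\def\Z{\mathbb{Z}}

\begin{document}
\allowdisplaybreaks
\title[Defining ideals of infinite injective dimension loci]{Defining ideals of infinite injective dimension loci over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kimura proved that the $\fid$-locus of a finitely generated module $M$ over an acceptable ring is open.
We show that its complement is defined by a canonical ideal, which annihilates $\Ext(-,M)$ uniformly and commutes with localization and completion.
In dimension $d$, the complement is the zero set of the annihilator of $\Ext^{d+1}(-,M)$.
We determine the rings over whose quotients this stronger conclusion holds, and prove that a refinement involving all Bass numbers characterizes acceptable rings.
We also describe the zero set of the annihilator of $\Ext^n(-,M)$ over an arbitrary commutative noetherian ring, and deduce a uniform version of the Nagata criterion.
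\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rings in this paper are commutative and noetherian.
Modules are finitely generated, except for injective modules and where we say otherwise.

Let $R$ be a ring and $M$ an $R$-module.
The $\fid$-locus $\fid_R(M)$ consists of the prime ideals $\p$ such that $M_\p$ has finite injective dimension over $R_\p$.
We denote its complement in $\spec(R)$ by $\iid_R(M)$.
Takahashi \cite{T} showed that $\fid_R(M)$ is open when $R$ is excellent, and Kimura \cite[Theorem 1.1]{K} extended this to acceptable rings in the sense of Sharp \cite{Sh}.
These are the rings with the following three properties.
\begin{itemize}
\item $R$ is universally catenary.
\item $R$ is \textit{well-fibered}: the map $R_\q\to\widehat{R_\q}$ has Gorenstein fibers for every prime ideal $\q$.
\item $R$ is \textit{Gor-2}: the Gorenstein locus of $R/\p$ contains a nonempty open set for every prime ideal $\p$.
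\end{itemize}
Only the third property is used in \cite{K}.
Kimura later proved that this property, required only for $\p\in\supp_R(M)\cap\fid_R(M)$, is equivalent to the openness of $\fid_R(M)$; see \cite[Theorem 2.7]{K2}.
Dey, Liu and Shaul \cite{DLS} obtained a version of the openness theorem for DG rings.

These results settle the topological question for modules, but it remains to find equations for $\iid_R(M)$.
For projective dimension this is easy: over a ring of dimension $d$, the annihilator of the functor $\Ext_R^{d+1}(M,-)$ defines the locus where $M$ has infinite projective dimension.
The injective counterparts are the \textit{co-cohomological annihilators}
$$
\coca_R^n(M)=\bigcap_{N\in\operatorname{mod}R}\ann_R\Ext_R^n(N,M),\qquad
\coca_R(M)=\bigcup_{n\ge0}\coca_R^n(M)
$$
of Dey, Liu, Mifune and Otake.
They proved that $\iid_R(M)=\V(\coca_R(M))$ if $\operatorname{mod}R$ has a strong generator \cite[Theorem 1.3]{DLMO}.
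Such a generator forces the regular locus of $R$ to be open \cite{IT2}, and this can fail even for a Gorenstein domain of dimension one \cite{Ho}, so their theorem does not cover acceptable rings.
For $M=R$, Dao, Kobayashi and Takahashi \cite{DKT} identified $\coca_R^{d+1}(R)$ with the trace of the canonical module when $R$ is a Cohen--Macaulay local ring having one; see also \cite{K3} for the non-Gorenstein locus of a ring with a dualizing complex.

Our first result gives equations for $\iid_R(M)$ over every acceptable ring, and identifies the exact hypothesis needed.
Since a regular domain $R$ of infinite dimension has $\coca_R(R)=0$ (cf.\ \cite[Example 5.6]{DLMO}), we work with the ideal
$$
\fa_R(M)=\bigcap_{\q\in\spec(R)}\bigl(\coca_{R_\q}(M_\q)\cap R\bigr).
$$
Here and below, $J\cap R$ is the inverse image in $R$ of an ideal $J$ of an $R$-algebra.

\begin{thm}\label{main1}
Let $R$ be a well-fibered Gor-2 ring, for instance an acceptable ring.
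Let $M$ be an $R$-module, and put $\fa=\fa_R(M)$.
\begin{enumerate}[\rm(1)]
\item One has $\iid_R(M)=\V(\fa)$.
\item There are integers $c,k>0$ such that, for every prime ideal $\q$,
$$
\fa R_\q=\coca_{R_\q}(M_\q)=\coca_{R_\q}^{\height\q+c}(M_\q)
\quad\text{and}\quad
\fa^kR_\q\subseteq\coca_{R_\q}^{\height\q+1}(M_\q).
$$
\item If $R\to S$ is flat with Gorenstein fibers, then $\fa_S(M\otimes_RS)=\fa S$.
\item If $d=\dim R$ is finite, then $\fa=\coca_R(M)$ and $\iid_R(M)=\V(\coca_R^{d+1}(M))$.
\end{enumerate}
Conversely, if $R$ is a ring such that $\iid_A(A)=\V(\fa_A(A))$ for every domain $A$ of the form $R/\p$, then $R$ is well-fibered and Gor-2.
\end{thm}

\noindent
Assertion (1) contains Kimura's theorem, and (3) applies in particular to localization and completion.
The degree $d+1$ in (4) cannot be lowered, as $M=R$ shows for a Gorenstein ring $R$.

The remaining condition in Sharp's definition, universal catenarity, appears when the degrees are considered separately.
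For a prime ideal $\q$ and $n\in\Z$, let $\fe^n(\q,M)$ be the ideal of elements of $R$ that annihilate $\Ext_{R_\q}^n(N,M_\q)$ for all $R_\q$-modules $N$ of finite length.
It is a proper ideal precisely when the Bass number $\mu^n(\q,M)$ is nonzero.

\begin{thm}\label{main2}
The following conditions on a ring $R$ are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is acceptable.
\item For every homomorphic image $S$ of $R$, every $S$-module $M$ and every subset $\Sigma$ of $\spec(S)\times\Z$, one has
$$
\V\Bigl(\bigcap_{(\q,n)\in\Sigma}\fe^n(\q,M)\Bigr)=\bigcup_\p\V(\p),
$$
where $\p$ ranges over the prime ideals such that $\p\subseteq\q$ and $\mu^{n-\height(\q/\p)}(\p,M)\ne0$ for some $(\q,n)\in\Sigma$.
\item Every domain $A$ of the form $R/\p$ has a nonzero element that lies in $\fe^n(\q,A)$ for all $\q\in\spec(A)$ and all $n\ne\height\q$.
\end{enumerate}
\end{thm}

\noindent
This is a Gorenstein analogue of Faltings' annihilator theorem for local cohomology \cite{F,Ka} and of the results on uniform annihilators in \cite{Z}.

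Finally, we remove all hypotheses on the ring.
For a domain $A$, put
$$
u(A)=\sup\{j\ge0\mid\coca_A^j(A)=0\}.
$$

\begin{thm}\label{main3}
Let $R$ be any ring, $M$ an $R$-module, and $n\ge0$.
Then
$$
\V(\coca_R^n(M))=\bigcup\,\{\V(\p)\mid\p\in\supp_R(M),\ \id_{R_\p}M_\p+u(R/\p)\ge n\}.
$$
If $R$ is semi-local or Gor-2, then $u(R/\p)=\dim R/\p$ when the fiber of $R_\q\to\widehat{R_\q}$ over $\p$ is Gorenstein for all $\q\supseteq\p$, and $u(R/\p)=\infty$ otherwise.
\end{thm}

\noindent
This yields a necessary and sufficient condition for the equality $\iid_R(M)=\V(\coca_R(M))$, which has the form of Kimura's Nagata criterion for modules \cite[Theorem 1.2]{K}; see Corollary \ref{nagata}.
Example \ref{ex2} shows that the last sentence of the theorem fails for general rings.
We do not decide whether $u(A)$ can be finite and larger than $\dim A$.

The paper is arranged as follows.
Section 2 fixes notation and collects lemmas on complexes.
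In Section 3, we descend annihilators of Ext from the completion of a local ring.
In Section 4, we show that only finitely many ideals $\fe^n(\q,M)$ occur over a Gor-2 ring, and prove Theorem \ref{main1}.
Sections 5 and 6 contain the proofs of Theorems \ref{main2} and \ref{main3}, respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and lemmas}

This section introduces the ideals to be studied and recalls what we need about dualizing complexes.
A ring $R$ is Gor-2 if and only if every finitely generated $R$-algebra has open Gorenstein locus \cite[Proposition 1.7]{GM}.
Hence the description of acceptable rings given above agrees with that of \cite{K,Sh}.
Each of the three conditions in it passes to homomorphic images and localizations.

\begin{dfn}
Let $M$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item Suppose that $R$ is local.
For $n\in\Z$, let $e_R^n(M)$ be the intersection of the ideals $\ann_R\Ext_R^n(N,M)$, where $N$ ranges over the modules of finite length.
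Put $e_R^\infty(M)=\coca_R(M)$.
\item For any $R$, any $\q\in\spec(R)$ and $n\in\Z\cup\{\infty\}$, put $\fe^n(\q,M)=e_{R_\q}^n(M_\q)\cap R$.
Thus $\fa_R(M)=\bigcap_\q\fe^\infty(\q,M)$.
\end{enumerate}
We omit the subscript when the ring is clear, and agree that $\infty+c=\infty$ for $c\in\Z$.
\end{dfn}

\begin{rmk}\label{basic}
(1) For $n\ge0$, the module $\Ext^{n+1}_R(N,M)$ is a quotient of $\Ext^n_R(\Omega N,M)$.
Hence $\coca^n(M)\subseteq\coca^{n+1}(M)$, and $\coca(M)=\coca^n(M)$ for $n\gg0$.

(2) Every $R_\q$-module is the localization of an $R$-module.
Therefore $\coca_R^n(M)=\bigcap_\q(\coca_{R_\q}^n(M_\q)\cap R)$, where $\q$ may range either over all prime ideals or over all maximal ideals.
In particular, $\coca_R(M)\subseteq\fa_R(M)$, and $\coca_R^n(M)\subseteq\fe^n(\q,M)$ for all $\q$.

(3) Let $(R,\m)$ be local.
By induction on length, $e^n(M)=R$ if and only if $\mu^n(\m,M)=0$.
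Also, $e^\infty(M)=R$ if and only if $\id_RM<\infty$.

(4) One has $\fe^n(\q,M)R_\q=e^n(M_\q)$, and the associated primes of $R/\fe^n(\q,M)$ are contained in $\q$.
\end{rmk}

We use the following facts from \cite[Chapter V]{RD}.
Let $(R,\m,k)$ be a local ring.
A complex $D$ with bounded finitely generated cohomology is dualizing if and only if $\RHom_R(k,D)$ is a shift of $k$, and it is \textit{normalized} if $\RHom_R(k,D)\simeq k$.
A complete local ring has a normalized dualizing complex.
Such a complex $D$ may be chosen with $D^{-i}=\bigoplus_{\dim R/\p=i}E_R(R/\p)$.
One has $H^{-\dim R}(D)\ne0$, the complex $D_\p[-\dim R/\p]$ is a normalized dualizing complex of $R_\p$, and $M\simeq\RHom_R(\RHom_R(M,D),D)$ for every module $M$.

Following Lyu, a complex $K$ over a ring $B$ is called \textit{pseudo-dualizing} if it has bounded finitely generated cohomology and $K_Q$ is dualizing for every prime ideal $Q$.
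A Gorenstein ring is a pseudo-dualizing complex over itself.

\begin{lem}[{\cite[Theorem 5.1 and Corollary 4.9]{Ly}}]\label{lyu}
Let $B$ be a ring that is $I$-adically complete.
If $B/I$ has a pseudo-dualizing complex, then $B$ has a pseudo-dualizing complex $K$.
For every $B$-module $M$, the complex $\RHom_B(M,K)$ has bounded finitely generated cohomology.
\end{lem}

Let $F=(\cdots\to F_{j+1}\xrightarrow{\partial}F_j\xrightarrow{\partial}F_{j-1}\to\cdots)$ be a complex of finite free $R$-modules.
We define $\tau_j(F)$ to be the ideal of those $r\in R$ for which
\begin{equation*}\tag{$*$}
r\cdot1_{F_j}=s_{j-1}\partial+\partial s_j
\quad\text{for some maps } s_{j-1}:F_{j-1}\to F_j,\ s_j:F_j\to F_{j+1}.
\end{equation*}
The next lemma is a variant for complexes of the familiar description of the annihilator of the stable endomorphism ring of a module; compare \cite[Lemma 2.2 and Theorem 2.3]{DKT}.

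\begin{lem}\label{tau}
Let $F$ be as above, and let $j\in\Z$.
\begin{enumerate}[\rm(1)]
\item If $R\to S$ is flat, then $\tau_j(F\otimes_RS)=\tau_j(F)S$.
\item If $R$ is local, then $\tau_j(F)$ is the common annihilator of the modules $H_j(F\otimes_RN)$ with $N$ of finite length.
\item Suppose that $H_i(F)=0$ for all $i>j$.
Then $\tau_j(F)\subseteq\tau_{j+1}(F)$.
For $r\in\tau_j(F)$, the map $r\cdot1_F$ is homotopic to a chain map with image in the subcomplex $F_{<j}$ of terms of degree less than $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:F_j\to C$ be the cokernel of $F_{j+1}\to F_j$.
Since $F_{j-1}$ and $F_j$ are free, $(*)$ holds if and only if $r\pi$ factors through $\partial:F_j\to F_{j-1}$.
Thus $\tau_j(F)$ is the annihilator of the class of $\pi$ in $H^j(\Hom_R(F,C))$.

(1): This description is compatible with flat base change.

(2): By $(*)$, the ideal $\tau_j(F)$ kills $H_j(F\otimes_RN)$ for every $N$.
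Conversely, suppose that $r$ kills these modules for all $N$ of finite length.
The Matlis dual $C^\vee$ is the directed union of its submodules of finite length.
Hence $r$ kills $H_j(F\otimes_RC^\vee)\simeq H^j(\Hom_R(F,C))^\vee$, and so it kills $H^j(\Hom_R(F,C))$.

(3): Suppose that $(*)$ holds.
On $F_{j+1}$ we have $\partial(r-s_j\partial)=s_{j-1}\partial\partial=0$.
As $H_{j+1}(F)=0$, it follows that $r-s_j\partial=\partial s_{j+1}$ for some $s_{j+1}$.
Hence $r\in\tau_{j+1}(F)$.
Continue in this way to define $s_i$ for all $i\ge j$, and put $s_i=0$ for $i<j-1$.
The chain map $r-(s\partial+\partial s)$ vanishes in degrees at least $j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Annihilators of Ext over a local ring}

In this section, $(R,\m,k)$ is a local ring and $M$ is an $R$-module.
We examine how $e^n(M)$ behaves under localization and completion, beginning with the case where duality is available.

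\begin{lem}\label{dual}
Suppose that $R$ has a normalized dualizing complex $D$.
Let $F$ be a resolution of $\RHom_R(M,D)$ by finite free modules with $F_j=0$ for $j\ll0$.
Let $n\in\Z\cup\{\infty\}$.
\begin{enumerate}[\rm(1)]
\item If $n$ is finite, then $e^n(M)=\tau_n(F)$.
\item If $\dim R\le n<\infty$, then $e^n(M)=\coca^n(M)$.
\item For every prime ideal $\p$, one has $e^n(M)R_\p=e^{n-\dim R/\p}(M_\p)$.
\item If $R\to S$ is a flat local homomorphism whose closed fiber is Gorenstein of dimension $c$, then $e_S^{n+c}(M\otimes_RS)=e_R^n(M)S$.
\item If $n>\dim R$, then $\V(e^n(M))=\iid_R(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): We have $M\simeq\Hom_R(F,D)$.
For $N$ of finite length, this gives
$$
\RHom_R(N,M)\simeq\Hom_R(F\otimes_RN,D)=\Hom_R(F\otimes_RN,E_R(k)).
$$
So $\Ext_R^n(N,M)$ is the Matlis dual of $H_n(F\otimes_RN)$, and Lemma \ref{tau} (2) applies.

(2): Clearly $\coca^n(M)\subseteq e^n(M)$.
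Let $r\in e^n(M)$.
Since $H_i(F)=0$ for $i>\dim R$, Lemma \ref{tau} (3) shows that $r\cdot1_M$ factors in the derived category through $\Hom_R(F_{<n},D)$.
This is a bounded complex of injective modules in cohomological degrees less than $n$.
Hence $r$ kills $\Ext_R^n(N,M)$ for every $N$.

(3) and (4): Let $l$ be the residue field of $S$.
Then
$$
\RHom_S(l,D\otimes_RS)\simeq\RHom_{S/\m S}(l,\RHom_R(k,D)\otimes_RS)\simeq\RHom_{S/\m S}(l,S/\m S)\simeq l[-c],
$$
so $(D\otimes_RS)[c]$ is a normalized dualizing complex of $S$.
We may therefore apply (1) over $R_\p$ with the complex $F_\p[-\dim R/\p]$, and over $S$ with the complex $(F\otimes_RS)[c]$.
Lemma \ref{tau} (1) gives both formulas for finite $n$.
By (2), the case $n=\infty$ follows on taking $n$ large.

(5): For $n=\infty$, this follows from (3) and Remark \ref{basic} (3).
Let $n$ be finite.
By (2) we have $e^n(M)\subseteq e^\infty(M)$, so $\V(e^n(M))$ contains $\iid_R(M)$.
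If $\p\supseteq e^n(M)$, then $\mu^{n-\dim R/\p}(\p,M)\ne0$ by (3), and $n-\dim R/\p>\dim R_\p$.
A finite injective dimension over $R_\p$ is at most $\dim R_\p$ by \cite[Theorem 3.1.17]{BH}, so $\p\in\iid_R(M)$.
\end{proof}

\begin{lem}\label{complete}
Let $n\in\Z\cup\{\infty\}$.
\begin{enumerate}[\rm(1)]
\item One has $e_R^n(M)=e_{\widehat R}^n(\widehat M)\cap R$.
If $\dim R\le n<\infty$, then $e_R^n(M)=\coca_R^n(M)$.
\item Suppose that $e_R^n(M)\widehat R=e_{\widehat R}^n(\widehat M)$.
If $R\to S$ is a flat local homomorphism whose closed fiber is Gorenstein of dimension $c$, then $e_S^{n+c}(M\otimes_RS)=e_R^n(M)S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The rings $R$ and $\widehat R$ have the same modules $N$ of finite length, and $\Ext_R^n(N,M)\simeq\Ext_{\widehat R}^n(N,\widehat M)$ for such $N$.
This proves the first equality for finite $n$.
If $\dim R\le n<\infty$, then Lemma \ref{dual} (2) shows that $e_R^n(M)$ kills $\Ext_{\widehat R}^n(\widehat N,\widehat M)\simeq\Ext_R^n(N,M)\otimes_R\widehat R$ for every $R$-module $N$.
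The second equality follows, and so does the first one for $n=\infty$.

(2): The map $\widehat R\to\widehat S$ is flat by \cite[Theorem 22.4]{Mat}, and its closed fiber is Gorenstein of dimension $c$.
Lemma \ref{dual} (4) yields $e_{\widehat S}^{n+c}(M\otimes_R\widehat S)=e_R^n(M)\widehat S$.
Contract this equality to $S$ and use (1).
\end{proof}

We now show that these formulas do not require a dualizing complex.
The statement may be compared with the results of Nhan and Quy \cite{NQ} on attached primes of local cohomology.

\begin{thm}\label{descent}
Suppose that $R$ is well-fibered.
Let $n\in\Z\cup\{\infty\}$, and if $n$ is finite, assume that $R$ is universally catenary.
Then
$$
e_R^n(M)\widehat R=e_{\widehat R}^n(\widehat M)
\quad\text{and}\quad
e_R^n(M)R_\p=e_{R_\p}^{n-\dim R/\p}(M_\p)\ \text{ for all }\p\in\spec(R).
$$
\end{thm}

\begin{proof}
We use induction on $\dim R$, the artinian case being trivial.
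Put $J=e_{\widehat R}^n(\widehat M)$, and put $I(\p)=e_{R_\p}^{n-\dim R/\p}(M_\p)$ for $\p\ne\m$.

Let $P$ be a nonmaximal prime ideal of $\widehat R$, and set $\p=P\cap R$ and $c=\dim\widehat R_P/\p\widehat R_P$.
The ring $\widehat R_P/\p\widehat R_P$ is Gorenstein by assumption.
If $R$ is universally catenary, then the catenary local ring $\widehat R/\p\widehat R$ is equidimensional by \cite[Theorem 31.7]{Mat}, so $c+\dim\widehat R/P=\dim R/\p$.
Hence, in all cases, $n-\dim\widehat R/P=(n-\dim R/\p)+c$.
The induction hypothesis for $R_\p$ allows us to apply Lemma \ref{complete} (2) to $R_\p\to\widehat R_P$.
Together with Lemma \ref{dual} (3), this gives
\begin{equation}\label{pointwise}
J\widehat R_P=e_{\widehat R_P}^{n-\dim\widehat R/P}(M\otimes_R\widehat R_P)=I(\p)\widehat R_P.
\end{equation}
For $\p'\subseteq\p\ne\m$, the induction hypothesis also gives $I(\p)R_{\p'}=I(\p')$; for finite $n$ we use here that $R$ is catenary.
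By (\ref{pointwise}), the ideals generated by $J$ and $I(\p)$ in $\widehat R\otimes_RR_\p$ agree at every prime ideal of this ring, and therefore they are equal.

Write $J=Q_0\cap Q_1\cap\cdots\cap Q_s$, where $Q_0$ contains a power of $\m\widehat R$, and $Q_i$ is primary to a nonmaximal prime ideal $P_i$ for $i\ge1$.
Put $\p_i=P_i\cap R$, and let $J_i$ be the contraction to $\widehat R$ of $J(\widehat R\otimes_RR_{\p_i})$.
As $J\subseteq J_i\subseteq Q_i$, we have $J=Q_0\cap J_1\cap\cdots\cap J_s$.
By the previous paragraph, $J_i$ is the kernel of $\widehat R\to\widehat R\otimes_R(R_{\p_i}/I(\p_i))$.
By flatness, this kernel is $(I(\p_i)\cap R)\widehat R$.
The ideal $Q_0$ is also extended from $R$.
Flatness shows that a finite intersection of extended ideals is extended, so $J=(J\cap R)\widehat R=e_R^n(M)\widehat R$ by Lemma \ref{complete} (1).

Finally, let $\p\ne\m$, and choose $P$ lying over $\p$.
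Now (\ref{pointwise}) reads $e_R^n(M)\widehat R_P=I(\p)\widehat R_P$.
Since $R_\p\to\widehat R_P$ is faithfully flat, $e_R^n(M)R_\p=I(\p)$.
\end{proof}

As a consequence, the canonical trace can exist in a ring that has no canonical module.

\begin{cor}
Let $R$ be a well-fibered Cohen--Macaulay local ring of dimension $d$.
Then the trace ideal of the canonical module of $\widehat R$ is $\coca_R^{d+1}(R)\widehat R$.
\end{cor}

\begin{proof}
The trace ideal equals $\coca_{\widehat R}^{d+1}(\widehat R)$ by \cite[Theorem 2.3]{DKT}.
A Cohen--Macaulay ring is universally catenary, so Lemma \ref{complete} (1) and Theorem \ref{descent} apply.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The defining ideal of the $\iid$-locus of a module}

In this section, we pass from local rings to general ones and prove Theorem \ref{main1}.
The passage rests on the following finiteness theorem, which needs no assumption on formal fibers or on dimension.

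\begin{thm}\label{finite}
Let $R$ be a Gor-2 ring and $M$ an $R$-module.
\begin{enumerate}[\rm(1)]
\item The set of ideals $\{\fe^n(\q,M)\mid\q\in\spec(R),\ n\in\Z\cup\{\infty\}\}$ is finite.
\item There is $c>0$ such that $\fe^n(\q,M)=\fe^\infty(\q,M)$ for all $\q$ and all $n\ge\height\q+c$.
\end{enumerate}
\end{thm}

\begin{proof}
Call a subset $U$ of $\spec(R)$ good if both assertions hold when $\q$ is restricted to $U$.
A finite union of good sets is good.
By noetherian induction, it is enough to find a nonempty good open subset of $\V(\p)$ for each prime ideal $\p$.

Choose $g\notin\p$ such that $(R/\p)_g$ is Gorenstein.
We show that $U=\V(\p)\cap\D(g)$ is good.
Let $B$ be the $\p$-adic completion of $R_g$.
Since $B/\p B=(R/\p)_g$, Lemma \ref{lyu} provides a pseudo-dualizing complex $K$ of $B$.
Choose $s$ with $H^i(K)=0$ for $i>s$.
Let $F$ be a resolution of $\RHom_B(M\otimes_RB,K)$ by finite free modules with $F_j=0$ for $j\ll0$.
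Then $\tau_j(F)=B$ for $j\ll0$.
The homology of $F$ is bounded, so the ideals $\tau_j(F)$ ascend for large $j$ by Lemma \ref{tau} (3).
Hence they are constant for $j\ge j_0$, say, and only finitely many ideals $\tau_j(F)$ occur.

Let $\q\in U$.
Then $Q=\q B$ is a prime ideal, and $R_\q$ and $B_Q$ have the same completion.
Let $\delta$ be the integer such that $K_Q[\delta]$ is normalized.
Lemmas \ref{tau} (1), \ref{dual} (1) and \ref{complete} (1) give
\begin{equation}\label{stratum}
\fe^n(\q,M)=\tau_{n-\delta}(F)B_Q\cap R\qquad(n\in\Z).
\end{equation}
Fix a primary decomposition of $\tau_j(F)$.
Then $\tau_j(F)B_Q\cap B$ is the intersection of those components that are contained in $Q$, so it takes finitely many values as $Q$ varies.
Thus finitely many ideals occur in (\ref{stratum}).

Since $H^{\delta-\height\q}(K_Q)\ne0$, we have $\delta\le\height\q+s$.
The right-hand side of (\ref{stratum}) is therefore independent of $n$ for $n\ge\height\q+s+j_0$.
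By Lemma \ref{complete} (1), its value for such $n$ is $\fe^\infty(\q,M)$.
Hence $U$ is good.
\end{proof}

The next lemma accounts for the necessity of our hypotheses.
By the \textit{generic formal fibers} of a domain $A$ we mean the fibers over the zero ideal of the maps $A_\q\to\widehat{A_\q}$, where $\q\in\spec(A)$.
Their local rings are the rings $(\widehat{A_\q})_P$ with $P\cap A=0$.

\begin{lem}\label{necessary}
Let $A$ be a domain, and let $f$ be a nonzero element of $\fa_A(A)$.
Then $A_f$ and the generic formal fibers of $A$ are Gorenstein.
\end{lem}

\begin{proof}
Let $\q\in\spec(A)$.
If $f\notin\q$, then $e^\infty(A_\q)=A_\q$, so $A_\q$ is Gorenstein.
For arbitrary $\q$, put $C=\widehat{A_\q}$.
Then $f\in e_C^\infty(C)$ by Lemma \ref{complete} (1).
By Lemma \ref{dual} (5), the ring $C_P$ is Gorenstein whenever $f\notin P$, and in particular whenever $P\cap A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
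Write $\fe(\q)=\fe^\infty(\q,M)$.
Theorem \ref{descent}, applied to $R_\q$, shows that $\fe(\q)R_{\p'}=e^\infty(M_{\p'})$ whenever $\p'\subseteq\q$.

We claim that $\fe(\p)R_\p\subseteq\fe(\q)R_\p$ for any two prime ideals $\p$ and $\q$.
Let $Q$ be a component of an irredundant primary decomposition of $\fe(\q)$.
Its radical $\p'$ is contained in $\q$.
If $\p'\nsubseteq\p$, then $QR_\p=R_\p$.
If $\p'\subseteq\p$, then $\fe(\p)R_{\p'}=\fe(\q)R_{\p'}\subseteq QR_{\p'}$, and hence $\fe(\p)\subseteq Q$.
This proves the claim.
By Theorem \ref{finite} (1), the intersection $\fa=\bigcap_\q\fe(\q)$ has finitely many distinct terms, so it commutes with localization.
The claim now gives
\begin{equation*}\tag{$**$}
\fa R_\p=\fe(\p)R_\p=\coca_{R_\p}(M_\p)\quad\text{for all }\p\in\spec(R).
\end{equation*}

(1): This follows from $(**)$ and Remark \ref{basic} (3).

(2): The existence of $c$ follows from $(**)$, Theorem \ref{finite} (2) and Lemma \ref{complete} (1).
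Fix $\q$, and put $h=\height\q$ and $C=\widehat{R_\q}$.
By Theorem \ref{descent} we have $\fa C=e_C^\infty(M\otimes_RC)$.
By Lemma \ref{dual} (5), this ideal has the same radical as $e_C^{h+1}(M\otimes_RC)$.
Contracting to $R$, we see that $\fe^{h+1}(\q,M)$ contains a power of $\fa$.
By Theorem \ref{finite} (1), one exponent $k$ serves for all $\q$.
It remains to note that $\fe^{h+1}(\q,M)R_\q=\coca_{R_\q}^{h+1}(M_\q)$ by Lemma \ref{complete} (1).

(3): Let $Q\in\spec(S)$ and $\q=Q\cap R$.
By Theorem \ref{descent}, Lemma \ref{complete} (2) applies to $R_\q\to S_Q$ with $n=\infty$.
It gives $e_{S_Q}^\infty(M\otimes_RS_Q)=\fa S_Q$.
Hence $\fa_S(M\otimes_RS)=\bigcap_Q(\fa S_Q\cap S)=\fa S$.

(4): By (2) and Remark \ref{basic} (1), (2), we have
$$
\fa^k\subseteq\coca_R^{d+1}(M)\subseteq\coca_R(M)\subseteq\fa\subseteq\coca_R^{d+c}(M).
$$
Thus $\fa=\coca_R(M)$, and this ideal has the same radical as $\coca_R^{d+1}(M)$.

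For the converse, let $A=R/\p$.
The zero ideal of $A$ is not in $\iid_A(A)$, so $\fa_A(A)\ne0$.
The fiber of $R_\q\to\widehat{R_\q}$ over $\p$ is a generic formal fiber of $A$.
Lemma \ref{necessary} therefore shows that $R$ is well-fibered and Gor-2.
\end{proof}

In Theorem \ref{main1} (4), the zero set is unchanged if infinitely generated modules are allowed in the first argument of Ext.
This follows from the next proposition and the inclusion $\coca_R^n(M)\subseteq\bigcap_\q\fe^n(\q,M)$.

\begin{prop}
Let $R$ be a ring of finite dimension $d$, let $M$ be an $R$-module, and let $n\in\Z$.
Put $\fb=\bigcap_\q\fe^n(\q,M)$.
Then $\fb^{d+1}\Ext_R^n(N,M)=0$ for every $R$-module $N$, finitely generated or not.
\end{prop}

\begin{proof}
Filter a minimal injective resolution $I$ of $M$ by the subcomplexes formed by the summands $E_R(R/\q)$ with $\height\q\ge h$.
This filtration is split in each degree, and its quotients are $G_h=\bigoplus_{\height\q=h}\Gamma_\q(I_\q)$ for $0\le h\le d$.
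Let $F(\q)$ be the complex of Lemma \ref{dual} for the module $\widehat{M_\q}$.
By local duality, $\Gamma_\q(I_\q)$ is isomorphic to the Matlis dual $F(\q)^\vee$ in the derived category of $R$.
Both are bounded below complexes of injective $R$-modules, so they are homotopy equivalent.
Hence $G_h$ is homotopy equivalent to $\bigoplus_{\height\q=h}F(\q)^\vee$.
Each $r\in\fb$ lies in $\tau_n(F(\q))$ for all $\q$.
Dualizing $(*)$ and summing over $\q$, we find that $r$ kills $H^n(\Hom_R(N,G_h))$.
The assertion follows from the filtration.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A characterization of acceptable rings}

We now use Theorems \ref{descent} and \ref{finite} in finite degrees.

\begin{proof}[Proof of Theorem \ref{main2}]
(1) $\Rightarrow$ (2):
The ring $S$ is acceptable.
By Theorem \ref{finite} (1), the left-hand side is the union of the sets $\V(\fe^n(\q,M))$ with $(\q,n)\in\Sigma$.
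The minimal primes of $\fe^n(\q,M)$ are contained in $\q$.
For $\p\subseteq\q$, Theorem \ref{descent} gives $\fe^n(\q,M)S_\p=e^{n-\height(\q/\p)}(M_\p)$.
Hence such a prime ideal $\p$ contains $\fe^n(\q,M)$ if and only if $\mu^{n-\height(\q/\p)}(\p,M)\ne0$.
The formula follows.

(2) $\Rightarrow$ (3):
Take $S=M=A$ and $\Sigma=\{(\q,n)\mid n\ne\height\q\}$.
Since $\mu^i(0,A)=0$ for $i\ne0$, the zero ideal does not belong to the right-hand side of the formula.
Therefore the intersection on the left-hand side is nonzero.

(3) $\Rightarrow$ (1):
Let $A=R/\p$, and let $f$ be an element as in (3).
Then $f\in\fa_A(A)$ by Lemma \ref{complete} (1).
Lemma \ref{necessary} shows that $R$ is well-fibered and Gor-2.

Let $\q\in\spec(A)$, and let $P$ be a minimal prime ideal of $C=\widehat{A_\q}$.
Since $\mu^0(P,C)\ne0$, Lemma \ref{dual} (3) gives $e_C^{\dim C/P}(C)\subseteq P$.
We have $P\cap A=0$ by flatness, so
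\begin{equation*}\tag{$\dagger$}
\fe^{\dim C/P}(\q,A)=0.
\end{equation*}
As $f\ne0$, this forces $\dim C/P=\height\q$.
Thus $\widehat{A_\q}$ is equidimensional for all $\p$ and $\q$.
By \cite[Theorem 31.7]{Mat}, every local ring of $R$ is universally catenary, and hence so is $R$.
\end{proof}

\begin{rmk}
Let $R$ be acceptable and locally equidimensional, so that $\height\q=\height\p+\height(\q/\p)$ for $\p\subseteq\q$.
In Theorem \ref{main2} (2), define $\Sigma$ by one of the conditions
$$
n>\height\q,\qquad n\ne\height\q,\qquad n<\height\q,\qquad n<\min\{k,\height\q\}.
$$
The resulting ideal defines the complement of the $\fid$-locus, the Gorenstein locus, the maximal Cohen--Macaulay locus, or the $(\mathsf{S}_k)$-locus of $M$, respectively.
The last two cases are close to Faltings' annihilator theorem \cite{F,Ka}, since $\fe^n(\q,M)$ kills the local cohomology module $H^n_{\q R_\q}(M_\q)$.
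\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nagata criterion for uniform annihilators}

In this section, $R$ is an arbitrary ring and $M$ is an $R$-module.
For a domain $A$ and $j\ge0$, Remark \ref{basic} (1) shows that $\coca_A^j(A)\ne0$ if and only if $j>u(A)$.
We first compute $u(A)$ in the cases needed for Theorem \ref{main3}.

\begin{prop}\label{u}
Let $A$ be a domain.
\begin{enumerate}[\rm(1)]
\item One has $u(A)\ge\dim A$.
\item If $u(A)<\infty$, then the generic formal fibers of $A$ are Gorenstein.
\item If $A$ is semi-local or Gor-2, and its generic formal fibers are Gorenstein, then $u(A)=\dim A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Let $\q$ be a prime ideal of height $j$.
Choose a minimal prime ideal $P$ of $C=\widehat{A_\q}$ with $\dim C/P=j$.
The proof of $(\dagger)$ is valid for any domain, so $\coca_A^j(A)\subseteq\fe^j(\q,A)=0$.

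(2): We have $0\ne\coca_A(A)\subseteq\fa_A(A)$, and Lemma \ref{necessary} applies.

(3): By (1), we may assume that $d=\dim A$ is finite.
By Remark \ref{basic} (2) and Lemma \ref{complete} (1), the ideal $\coca_A^{d+1}(A)$ is the intersection of the ideals $\fe^{d+1}(\m,A)$ with $\m$ maximal.
There are finitely many of these; in the Gor-2 case this is Theorem \ref{finite} (1).
It suffices to show that each is nonzero.
Put $C=\widehat{A_\m}$.
By Lemma \ref{dual} (5), the ideal $e_C^{d+1}(C)$ defines the non-Gorenstein locus of $C$.
By assumption, each of its finitely many minimal primes has nonzero contraction to $A$.
Hence so does the ideal itself.
\end{proof}

The following lemma compares Ext over $R$ with Ext over $R/\p$, uniformly in the first argument.

\begin{lem}\label{generic}
Let $\p\in\spec(R)$, let $A=R/\p$, and let $L\ge0$.
There is a nonzero element $g\in A$ with the following property.
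For every $A$-module $N$ and every $0\le i\le L$, there are $A$-linear maps in both directions between
$$
\Ext_R^i(N,M)\qquad\text{and}\qquad\bigoplus_{j=0}^{i}\Ext_A^{i-j}(N,A)^{\oplus\mu^j(\p,M)},
$$
whose two composites are multiplication by $g$.
\end{lem}

\begin{proof}
Work in the derived category of $A$.
Let $Y$ be the canonical truncation of $\RHom_R(A,M)$ to cohomological degrees at most $L$.
By adjunction, $\Ext_R^i(N,M)\simeq\Hom(N,Y[i])$ for $i\le L$.
Put $G=\bigoplus_{j=0}^LA^{\oplus\mu^j(\p,M)}[-j]$.
The complexes $Y$ and $G$ become isomorphic over the fraction field of $A$.
Both have bounded finitely generated cohomology, so morphisms between them commute with localization.
Clearing denominators, we obtain $\alpha:G\to Y$ and $\beta:Y\to G$ such that $\alpha\beta$ and $\beta\alpha$ are multiplication by the same nonzero $g\in A$.
Now apply $\Hom(N,-[i])$.
\end{proof}

The last step of the next proof is modeled on the use of Koszul complexes by Iyengar and Takahashi \cite{IT} in their study of cohomology annihilators.

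\begin{proof}[Proof of Theorem \ref{main3}]
The last sentence of the theorem is Proposition \ref{u}.
Put $J=\coca_R^n(M)$, and let $W$ be the set of $\p\in\supp_R(M)$ with $\id_{R_\p}M_\p+u(R/\p)\ge n$.
By \cite[Proposition 3.1.14]{BH}, a prime ideal $\p$ is in $W$ if and only if there is $j$ with $\mu^j(\p,M)\ne0$ and $j+u(R/\p)\ge n$.
We show that $W\subseteq\V(J)$, and that every minimal prime of $J$ is in $W$.

Let $\p\in W$ and $A=R/\p$.
Choose $j$ as above, and put $i=\max\{n,j\}$.
Then $0\le i-j\le u(A)$, so $\coca_A^{i-j}(A)=0$.
Let $r\in J$.
As $r\in\coca_R^i(M)$, Lemma \ref{generic} with $L=i$ shows that $gr$ kills $\Ext_A^{i-j}(N,A)$ for every $A$-module $N$.
Hence $gr=0$ in $A$, and $r\in\p$.

Now let $\p$ be a minimal prime of $J=(x_1,\ldots,x_s)$, and suppose that $\p\notin W$.
Put $A=R/\p$.
Whenever $i\ge n$ and $\mu^j(\p,M)\ne0$, we have $i-j>u(A)$, and so $\coca_A^{i-j}(A)\ne0$.
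By Lemma \ref{generic} with $L=n+s$, some $y\in R\setminus\p$ kills $\Ext_R^i(N,M)$ for all $A$-modules $N$ and all $n\le i\le n+s$.

For $0\le a\le s$, let $\fb_a$ be the common annihilator of the modules $\Ext_R^i(N,M)$, where $N$ is an $R/(x_1,\ldots,x_a)$-module and $n\le i\le n+a$.
Then $\fb_0=J$.
Since $\p$ is minimal over $J$, there are $h\notin\p$ and $t>0$ with $h\p^t\subseteq J$.
If $N$ is an $R/J$-module, then $hN$ has a filtration of length $t$ whose quotients are $A$-modules.
Multiplication by $h$ on $N$ factors through $hN$.
It follows that $hy^t\in\fb_s$, and thus $\fb_s\nsubseteq\p$.

We claim that $\fb_{a+1}^2\subseteq\fb_a$ for $0\le a<s$.
Let $N$ be an $R/(x_1,\ldots,x_a)$-module, let $n\le i\le n+a$, and let $X$ be the mapping cone of multiplication by $x=x_{a+1}$ on $N$.
Since $x$ kills $\Ext_R^i(N,M)$, this module embeds in $\Ext_R^{i+1}(X,M)$.
The exact triangle $(0:_Nx)[1]\to X\to N/xN\to(0:_Nx)[2]$ gives an exact sequence
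$$
\Ext_R^{i+1}(N/xN,M)\to\Ext_R^{i+1}(X,M)\to\Ext_R^i((0:_Nx),M).
$$
Both outer terms are killed by $\fb_{a+1}$, which proves the claim.
Consequently $\fb_s^{2^s}\subseteq J\subseteq\p$, a contradiction.
\end{proof}

We obtain a uniform counterpart of the criterion (NC)$^\ast$ of \cite{K} for the property $\fid$.

\begin{cor}\label{nagata}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\iid_R(M)=\V(\coca_R(M))$.
\item $\coca_{R/\p}(R/\p)\ne0$ for all $\p\in\supp_R(M)\cap\fid_R(M)$.
\item $\coca_{R/\p}(M/\p M)\ne0$ for all $\p\in\supp_R(M)\cap\fid_R(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\coca_R(M)=\coca_R^n(M)$ for all large $n$.
By Theorem \ref{main3}, a prime ideal $\p\in\supp_R(M)$ with $\id_{R_\p}M_\p+u(R/\p)=\infty$ contains $\coca_R(M)$, and every minimal prime of $\coca_R(M)$ is of this kind.
Since $\iid_R(M)$ is stable under specialization, (1) and (2) are equivalent.

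For $\p\in\supp_R(M)$, the $R/\p$-module $M/\p M$ has injective dimension zero at the zero ideal.
Theorem \ref{main3} for the ring $R/\p$ shows that $\coca_{R/\p}^n(M/\p M)=0$ if and only if $u(R/\p)\ge n$.
Hence (2) and (3) are equivalent.
\end{proof}

We end with two examples.
The first shows that the conclusion of Theorem \ref{main1} is strictly stronger than openness.

\begin{ex}
Let $k$ be a field.
The ring $k[[x,y,z]]/(y,z)^2$ contains a field and has positive depth, so it is the completion of a local domain $A$ by Lech's theorem \cite{Le}.
As $\dim A=1$, the ring $A$ is Gor-2 and all $\fid$-loci over $A$ are open.
The generic formal fiber of $A$ is not Gorenstein, so $\coca_A(A)=\fa_A(A)=0$ by Lemma \ref{necessary}.
\end{ex}

The second shows that, for a single module, the Gor-2 hypothesis of Theorem \ref{main1} cannot be replaced by the openness of $\fid_R(M)$.
It is a relative form of Hochster's construction \cite{Ho}.

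\begin{ex}\label{ex2}
There is a two-dimensional well-fibered domain $A$ with a nonzero element $t$ such that $A_t$ is Gorenstein and $\fa_A(A)=0$.
In particular, $u(A)=\infty$.

Let $k$ be a field.
For $i\ge1$, let $A_i$ be the quotient of $k[t,x_i,y_i,z_i]$ by the $2\times2$ minors of
$$
\begin{pmatrix}x_i&y_i&z_i\\ y_i&z_i&x_i^2+t^i\end{pmatrix}.
$$
It is graded, with $t,x_i,y_i,z_i$ of degrees $6,3i,4i,5i$, and $A_i/tA_i\simeq k[s_i^3,s_i^4,s_i^5]$.
By the Hilbert--Burch theorem, $A_i$ is Cohen--Macaulay of dimension two.
Hence $t$ is a nonzerodivisor, and $A_i$ is flat over $k[t]$.
After $t$ is inverted, the entries of the matrix generate the unit ideal, so $A_i[1/t]$ is locally a complete intersection.

Put $T_m=A_1\otimes_{k[t]}\cdots\otimes_{k[t]}A_m$ and $T=\bigcup_mT_m$; the ring $T$ is not noetherian.
The quotient $T/tT$ is a subring of $k[s_1,s_2,\ldots]$.
By the grading, every nonzero element of $T$ has the form $t^vf_0$ with $f_0\notin tT$.
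Thus $T$ is a domain.
The ideals $\q_i=(t,x_i,y_i,z_i)T$ are prime and pairwise incomparable, and an element of $T_m\setminus tT$ lies in no $\q_i$ with $i>m$.
Let $A$ be the localization of $T$ at the complement of $\bigcup_i\q_i$.

We check that $A$ is noetherian.
Let $I\subseteq\bigcup_i\q_i$ be an ideal of $T$ containing some $f\in T_m\setminus tT$.
For $m'\ge m$, prime avoidance shows that $I\cap T_{m'}$ is contained in one of $\q_1,\ldots,\q_{m'}$.
The index is at most $m$ because $f\in I$.
Hence $I\subseteq\q_i$ for some $i\le m$.
It follows that the maximal ideals of $A$ are the ideals $\q_iA$.
The localization $V_i$ of $\bigotimes_{j\ne i}A_j$ at the prime ideal generated by $t$ is a discrete valuation ring with uniformizer $t$, and $A_{\q_i}$ is a localization of $A_i\otimes_{k[t]}V_i$.
In particular, $A_{\q_i}$ is a homomorphic image of a regular local ring.
A nonzero prime ideal of $A$ either equals $tA$ or contains an element outside $tA$.
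Such an element lies in only finitely many maximal ideals, so the prime ideal is finitely generated.
By Cohen's theorem, $A$ is noetherian.
The description of $A_{\q_i}$ also shows that $A$ is well-fibered of dimension two and that $A_t$ is Gorenstein.

Let $\Lambda$ be the localization of $A_1$ at $(t,x_1,y_1,z_1)$.
It is not Gorenstein, because $k[s^3,s^4,s^5]$ is not.
The substitution $(t,x_1,y_1,z_1)\mapsto(t^i,x_i,y_i,z_i)$ defines a flat local homomorphism $\Lambda\to A_{\q_i}$ whose closed fiber is the Gorenstein ring $V_i/t^iV_i$.
Lemma \ref{dual} (4) gives
$$
e^\infty(A_{\q_i})=e^\infty(\Lambda)A_{\q_i}\subseteq(t^i,x_i,y_i,z_i)A_{\q_i}.
$$
An element $t^vf_0$ with $f_0\in T_m\setminus tT$ has nonzero image in $V_i/t^iV_i$ for $i>\max\{m,v\}$.
Therefore $\fa_A(A)=0$.

Finally, put $R=A[\varepsilon]/(\varepsilon^2)$ and $M=R\oplus R/(t,\varepsilon)$.
The ring $R$ is well-fibered and $R_t$ is Gorenstein.
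At the prime ideal $(t,\varepsilon)$, the second summand of $M$ is the residue field of a nonregular local ring.
Hence $\fid_R(M)=\D(t)$ is open.
However, $u(R/(\varepsilon))=\infty$, so $\V(\coca_R(M))=\spec(R)$ by Theorem \ref{main3}.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
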